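# Clique discovery in correlation graphs and high-dimensional random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thresholding the sample correlations of $p$ independent Gaussian variables produces a random geometric graph on a sphere in $\mathbb R^d$, where $d+1$ is the number of samples. Devroye, György, Lugosi and Udina showed that, at fixed edge density, its clique number is asymptotic to that of the Erdős–Rényi graph when $d\gg\log^3p$, and is $p^{1-o(1)}$ when $d\ll\log p$. This paper determines its growth throughout the range in between. When $d\sim\gamma\log^2p$, the clique number is asymptotic to an explicit multiple of $\log p$, and so is the independence number. When $\log p\ll d\ll\log^2p$, it is $\log p\cdot\exp\{(2+o(1))\log^2p/d\}$. When $d\asymp\log p$, it grows as an explicit power of $p$. In particular, the Erdős–Rényi asymptotics hold if and only if $d\gg\log^2p$. The proofs use the Z-score representation of sample correlations. As an application we find the exact exponential rate of the Ramsey lower bound given by these graphs.

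**Keywords:** correlation networks, random geometric graphs, clique number, spherical caps, phase transitions, Ramsey numbers

## 1. Introduction

The subject of this paper is the largest group of mutually correlated variables that can appear by chance in a high-dimensional sample. In genomics such a group may be reported as a co-expressed module. In finance it may be taken as evidence of a common risk factor. Either interpretation requires knowing how large the group would be if all variables were independent. This is the clique number $\omega$ of a spherical random geometric graph with $p$ vertices in dimension $d$.

Devroye, György, Lugosi and Udina [8] introduced this problem for fixed edge density $q$. They proved that $\omega=p^{1-o(1)}$ for $d\ll\log p$ and that $\omega\sim2\log_{1/q}p$ for $d\gg\log^3p$. For $d$ a large multiple of $\log^2p$ they obtained $\omega=O(\log^3p)$. Arias-Castro, Bubeck and Lugosi [1] added a lower bound of order $\exp(c\log^2p/d)$ at $q=1/2$, with an unspecified constant $c$. These results leave open the order of $\omega$ at $d\asymp\log^2p$, its growth rate below that scale, and the dimension at which Erdős–Rényi behavior begins.

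The closest recent work comes from Ramsey theory. Ma, Shen and Xie [15] bounded the probabilities of cliques and independent sets of size $k$ when $k/\sqrt d$ is a sufficiently small constant. This gave an exponential improvement of the Erdős lower bound for $r(\ell,C\ell)$. Hunter, Milojević and Sudakov [12] simplified and sharpened the analysis in a Gaussian model. A related line of work asks when the whole graph is indistinguishable from an Erdős–Rényi graph [5, 9, 13]. At fixed density that requires $d\gg p^3$, far above the dimensions considered here.

Our results go beyond this work in four respects:

1. We find the exponential rate of the clique probability for every finite limit of $k/\sqrt d$, whereas [12, 15] expand around the value zero.
2. We prove that the cliques predicted by this rate exist.
3. Below the scale $\log^2p$ we identify the constant in the exponent of [1] and prove a matching upper bound.
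4. In that range we also allow the vanishing edge densities used in correlation screening.

We adopt the Z-score formulation of Hero and Rajaratnam [11]. They represent variables by Z-scores on a sphere, so that a hub is a point in an intersection of caps, and they locate phase transitions by counting hubs. They keep the degree and the sample size fixed and do not consider cliques. Two steps of our proofs can be described in terms of hubs. First, a clique is a sequence of hubs, each adjacent to all of its predecessors, and we bound the entropy cost of a hub of growing degree. Second, in lower dimensions, repeated screening for hubs of the complementary graph confines every clique to a small part of the sphere.

Section 2 sets up the problem and states the hub inequality. Section 3 describes the results, and Section 4 states them formally. Section 5 gives numerical values. All proofs are in the Appendix.

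## 2. Clique screening framework

### 2.1. The clique screening problem

Let $\mathbb X$ be an $n\times p$ matrix whose rows are i.i.d. Gaussian with nonsingular diagonal covariance, and let $\mathbf R$ be its sample correlation matrix. The graph $\mathcal G_\rho$ joins $i$ and $j$ when $R_{ij}\ge\rho$. As in [8], the threshold is one-sided. Write $\omega$ and $\alpha$ for the clique and independence numbers of $\mathcal G_\rho$, and put
$$d=n-1\ge2,\qquad L=\log p.$$
Let $P_k^+$ and $P_k^-$ be the probabilities that $k$ given vertices form a clique and an independent set, respectively.

### 2.2. Z-score representation

Centering and normalizing the columns of $\mathbb X$ gives Z-scores $Z_1,\dots,Z_p$ with $R_{ij}=\langle Z_i,Z_j\rangle$ [11]. They are independent and have the uniform law $\sigma$ on the unit sphere of $\mathbb R^d$. If $d\to\infty$ and $\rho\sqrt d\to a$, the edge density tends to $q=1-\Phi(a)$. Here $\Phi$ and $\phi$ are the standard normal distribution function and density.

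Write $D(\cdot\|\cdot)$ for relative entropy. For $v>0$ define
$$J(v)=\min\{D(\nu\|N(v,1)):\ \nu\text{ is a law on }[0,\infty)\text{ with mean }v\}.$$
This function is positive, convex and decreasing, and is given explicitly in (4). The next lemma splits the cost of a hub into the cost of moving its mean and a cost for each edge.

**Lemma 1 (hub inequality).** *Let $u_1,\dots,u_j\in\mathbb R^d$ be unit vectors and let $\varepsilon>0$. Let $T$ be the sum of those eigenvalues of their Gram matrix that exceed $1+\varepsilon$. Suppose that $c,\theta\ge0$ and $J(v)\ge c-\theta v$ for all $v>0$. If a law $\nu$ with mean $b$ is supported on $\{g:\langle g,u_i\rangle\ge a'\text{ for all }i\}$, then*
$$D(\nu\|N(0,I))\ \ge\ \frac{|b|^2}2+\frac{c\,(j-T)}{1+\varepsilon}-\theta\sum_{i=1}^j(\langle b,u_i\rangle-a').$$

## 3. Overview of results

### 3.1. Phase transitions in the sample size

For fixed edge density $q$, the following hold in probability. The first row is from [8].

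| Dimension | Clique number |
|---|---|
| $d\ll L$ | $p^{1-o(1)}$ |
| $d\asymp L$ | $p^{1+o(1)}\,(2-p^{-2/d})^{-d/2}$ |
| $L\ll d\ll L^2$ | $L\exp\{(2+o(1))L^2/d\}$ |
| $d\sim\gamma L^2$ | $(\kappa_+(\gamma)+o(1))\,L$ |
| $d\gg L^2$ | $(2+o(1))\,L/\log(1/q)$ |

To define the constant $\kappa_+$, put, for $x\ge0$,
$$H_x(m)=\int_0^1\frac{y\,m^2}{1+xym}\,dy=\frac{xm-\log(1+xm)}{x^2}.$$
Thus $H_0(m)=m^2/2$. We set $H_x(m)=\infty$ when $1+xm\le0$. Let
$$\Psi_\pm(x)=\inf_{v>0}\{J(v)+H_x(a\pm v)\},\qquad \kappa_\pm(\gamma)=\sup\{z>0:\ z\,\Psi_\pm(z/\sqrt\gamma)<2\}.\tag1$$
The term $H_x$ is the cost of creating one outlying eigenvalue in the correlation matrix of the group. The term $J$ is the cost of keeping each entry on the required side of the threshold.

### 3.2. Phase transition in the screening threshold

When $d\asymp L$, the critical threshold for cliques is
$$\rho_c=1-p^{-2/d}.\tag2$$
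For a fixed threshold above its limit, spurious cliques have bounded size. For a fixed threshold below its limit, their size is a power of $p$.

### 3.3. Ramsey numbers

Let $r(\ell,k)$ be the least $p$ such that every graph on $p$ vertices has an independent set of size $\ell$ or a clique of size $k$. The argument of Erdős [10] gives an exponential lower bound for $r(\ell,C\ell)$ whose base is asymptotic to $\sqrt{C/\log C}$ as $C\to\infty$. Formula (1) identifies the best base that a typical graph $\mathcal G_\rho$ can give. For large $C$ it exceeds the Erdős base by a factor of at least $\sqrt3-o(1)$.

This completes the analysis of the construction in [15]. Algebraic constructions have also been developed [4], and we do not claim the best bound over all constructions.

## 4. Main theorems

The theory consists of three propositions and two corollaries. "With high probability" means with probability tending to one.

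**Proposition 1.** *Suppose that $k\to\infty$, $k/\sqrt d\to x\in[0,\infty)$ and $\rho\sqrt d\to a\in\mathbb R$. Then*
$$-\frac2{k^2}\log P_k^\pm\longrightarrow\Psi_\pm(x).$$

**Proposition 2.** *Suppose that $p\to\infty$, $d/L^2\to\gamma\in(0,\infty]$ and $\rho\sqrt d\to a\in\mathbb R$. Then $0<\kappa_\pm(\gamma)<\infty$ and, in probability,*
$$\omega/L\to\kappa_+(\gamma),\qquad\alpha/L\to\kappa_-(\gamma).$$

The next proposition covers smaller dimensions and does not require fixed edge density.

**Proposition 3.** *Suppose that $p\to\infty$, $L=O(d)$ and $d=o(L^2)$.*

*(a) Assume $\liminf\rho/\rho_c\ge0$ and $\limsup\rho/\rho_c<1$. Put*
$$\tau=\frac{\rho_c-\rho}{1-\rho},\qquad\Lambda=-\frac d2\log(1-\tau^2).$$
*Then $\Lambda\to\infty$ and $\Lambda^{-1}\log(\omega/L)\to1$ in probability.*

*(b) If $L/d\to\beta>0$ and $\rho\in(1-e^{-2\beta},1)$ is fixed, then $\omega$ is bounded by a constant with high probability.*

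At fixed edge density, $\rho=O(d^{-1/2})=o(\rho_c)$. Hence $\Lambda\sim L-\frac d2\log(2-p^{-2/d})$, which is asymptotic to $2L^2/d$ when $d\gg L$. This gives the second and third rows of the table.

**Corollary 1.** *For fixed edge density $q\in(0,1)$, one has $\omega/(2\log_{1/q}p)\to1$ in probability if and only if $d/\log^2p\to\infty$.*

**Corollary 2.** *For $C\ge1$ let*
$$B(C)=\sup_{a\in\mathbb R,\ x\ge0}\min\{\Psi_-(x),\ C\,\Psi_+(Cx)\}.$$

*(a) As $\ell\to\infty$, $r(\ell,\lceil C\ell\rceil)\ge\exp\{(B(C)-o(1))\ell/2\}$.*

*(b) Fix the edge density and $B'>B(C)$, and let $p=\lceil e^{B'\ell/2}\rceil$. For any sequence of dimensions, with high probability $\alpha\ge\ell$ or $\omega\ge C\ell$.*

*(c) As $C\to\infty$, $B(C)\ge\log(3C/\log C)-o(1)$.*

## 5. Numerical illustration

The minimization defining $\Psi_+$ is convex and can be solved parametrically. For $t>-a$ put
$$\theta=\frac{\phi(t)}{\Phi(t)},\qquad m=a+t+\theta,\qquad x=\frac1\theta-\frac1m.$$
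By (4), the point $v=t+\theta$ is stationary. Therefore
$$\Psi_+(x)=-\log\Phi(t)-\frac{\theta^2}2+H_x(m),\qquad\kappa_+=\frac2{\Psi_+(x)},\qquad\gamma=\frac{\kappa_+^2}{x^2}.$$
For $q=1/2$ these formulas give the following rounded values.

| $t$ | $\downarrow0$ | 0.5 | 1 | 1.5 | 2 |
|---|---|---|---|---|---|
| $\gamma$ | $\infty$ | 13.8 | 3.38 | 1.46 | 0.81 |
| $\kappa_+(\gamma)$ | 2.89 | 3.61 | 4.97 | 7.96 | 15.8 |

With about $0.8\log^2p$ samples, the largest spurious clique is thus asymptotically more than five times its Erdős–Rényi size.

## 6. Conclusions

We found the growth of the clique number of a spherical random geometric graph of fixed density in every range of dimensions. For $d\gtrsim\log^2p$ the result determines $\omega$ up to a factor $1+o(1)$. For smaller $d$ it determines $\log(\omega/\log p)$ to that accuracy, but not the prefactor of $\omega$. Two-sided thresholds and partial correlation graphs are not covered.

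## 7. Appendix

### 7.1. Notation, preliminaries and definitions

We use the following known results.

**(F1) Gram matrices** [16, Ch. 5]. Let $\mathbf R_j$ be the Gram matrix of $Z_1,\dots,Z_j$, where $j\le d$. The ratios $\det\mathbf R_{i+1}/\det\mathbf R_i$ are independent $\mathrm{Beta}((d-i)/2,i/2)$ variables. On the positive definite set, the entries above the diagonal have density
$$\pi^{-j(j-1)/4}\prod_{i=1}^{j-1}\frac{\Gamma(d/2)}{\Gamma((d-i)/2)}\;(\det\mathbf R_j)^{(d-j-1)/2}.$$
Recall that $\log(y-1)\le(\log\Gamma)'(y)\le\log y$ for $y>1$. For $j=o(d)$, the density of $Y=(\sqrt d\,R_{il})_{i<l\le j}$ is therefore
$$\pi_j(Y)=(2\pi)^{-j(j-1)/4}\,e^{O(j^3/d)}\,(\det\mathbf R_j)^{(d-j-1)/2}.$$

**(F2) Entropic Brascamp–Lieb inequality** [7]. Suppose that unit vectors $e_i$ and weights $c_i\ge0$ satisfy $\sum c_ie_ie_i^T\preceq I$. For any random vector $G$ and any vector $b$,
$$\sum_ic_i\,D\big(\langle G,e_i\rangle\,\|\,N(\langle b,e_i\rangle,1)\big)\le D(G\|N(b,I)).$$
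The usual statement assumes $\sum c_ie_ie_i^T=I$. The version above follows by adding terms.

**(F3) Rearrangement** [2]. Among sets $A$ of given measure on the sphere, a cap maximizes $\sigma^{\otimes2}\{(y,y')\in A^2:\langle y,y'\rangle\ge\rho\}$.

**(F4) Gaussian bounds.** Let $g$ be standard Gaussian in $\mathbb R^N$ and let $w_1,\dots,w_k$ be unit vectors. Šidák's inequality [17] gives
$$P\big(\max_i|\langle g,w_i\rangle|\le b\big)\ge(1-e^{-b^2/2})^k.$$
The chi-square tail bound gives $P(|g|\le(1-\varepsilon)\sqrt N)\le e^{-\varepsilon^2N/4}$.

**(F5) Matrix norm** [18, Ch. 4]. Let $W$ be a symmetric $k\times k$ matrix with zero diagonal and i.i.d. entries above it, drawn from a fixed centered subgaussian law. For some constant $C_0$, with high probability $\|W\|\le C_0\sqrt k$.

**Caps.** A uniform point on the sphere in $\mathbb R^N$ can be written as $(y,\sqrt{1-y^2}\,w)$. Its *direction* $w$ is uniform and independent of its *height* $y$. The height has density $c_N(1-y^2)^{(N-3)/2}$, where $c_N\asymp\sqrt N$. For $N\ge3$ and $0\le h\le1-N^{-1/2}$,
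$$c\,\big(1-(h+N^{-1/2})^2\big)^{N/2}\le P(y\ge h)\le\tfrac12(1-h^2)^{(N-1)/2},\tag3$$
with $c>0$ absolute. For the lower bound, integrate over $[h,h+N^{-1/2}]$. For the upper bound, which holds for all $h\in[0,1]$, substitute $1-y^2=(1-h^2)(1-z^2)$.

**The function $J$.** For $t\in\mathbb R$ let $g_t(y)=\phi(y-t)/\Phi(t)$ on $[0,\infty)$, and put $\theta=\phi(t)/\Phi(t)$. The mean $v=t+\theta$ of $g_t$ increases from $0$ to $\infty$ with $t$, while $\theta$ decreases. For $y\ge0$,
$$\log\frac{g_t(y)}{\phi(y-v)}=-\log\Phi(t)-\frac{\theta^2}2-\theta(y-v).$$
Every law $\nu$ on $[0,\infty)$ with mean $v$ thus satisfies
$$D(\nu\|N(v,1))=D(\nu\|g_t)-\log\Phi(t)-\theta^2/2.$$
Hence $g_t$ is the minimizer, and
$$J(t+\theta)=-\log\Phi(t)-\theta^2/2,\qquad J'(t+\theta)=-\theta.\tag4$$
So $J$ is positive, convex and decreasing. Also $J(0+)=\infty$, because $\nu$ gives mass at least $1/2$ to $[0,2v]$.

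**The functions $\Psi_\pm$.** The quantity $J(v)+(a\pm v)^2/2$ is the least divergence from $N(0,1)$ of a law on the relevant half-line with mean $a\pm v$. Minimizing over $v$ selects the conditioned normal law. Therefore
$$\Psi_+(0)=-\log(1-\Phi(a)),\qquad\Psi_-(0)=-\log\Phi(a).\tag5$$

When the infimum in (1) is finite, it is attained, since the objective is lower semicontinuous and tends to infinity at both ends. The integral formula shows that $xH_x(m)$ is nondecreasing in $x$. As $J>0$, the function $x\Psi_\pm(x)$ is nondecreasing, and strictly increasing where finite.

It tends to $0$ as $x\to0$. It tends to infinity as $x\to\infty$, because for $x\ge1$ and any $V>0$ it is at least
$$\min\Big\{xJ(V),\ \inf_{v>V}H_1(a\pm v)\Big\}.$$

### 7.2. Proofs of theorems

#### Proof of Lemma 1

We may assume the divergence is finite. Let $G\sim\nu$. Then
$$D(\nu\|N(0,I))=|b|^2/2+D(\nu\|N(b,I)).$$
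Let $\Pi$ project onto the eigenvectors of $\sum u_iu_i^T$ with eigenvalue above $1+\varepsilon$. Put $w_i=(I-\Pi)u_i$, so that
$$\sum_iw_iw_i^T\preceq(1+\varepsilon)I,\qquad\sum_i|w_i|^2=j-T.$$

Condition on $\Pi G$. If $w_i\ne0$, the variable $V_i=(\langle G,u_i\rangle-a')/|w_i|$ is nonnegative and is a translate of $\langle G,w_i/|w_i|\rangle$. Its conditional divergence from any normal law of variance one is at least
$$J(E[V_i\mid\Pi G])\ge c-\theta E[V_i\mid\Pi G].$$
Apply the chain rule, and then (F2) on the range of $I-\Pi$ with weights $|w_i|^2/(1+\varepsilon)$. This gives
$$D(\nu\|N(b,I))\ge\frac1{1+\varepsilon}\sum_i\Big(c|w_i|^2-\theta|w_i|\,(\langle b,u_i\rangle-a')\Big).$$
Since $|w_i|\le1$ and $\langle b,u_i\rangle\ge a'$, the lemma follows. ∎

#### Proof of Proposition 1: upper bound on the probability

We expose the Z-scores one at a time with the entropy chain rule, a device used for Wishart matrices in [6]. Fix the sign $s\in\{+1,-1\}$. It suffices to consider subsequences along which $\mathcal D:=-\log P_k^s=O(k^2)$.

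Let $\mu$ be the law of $(Z_1,\dots,Z_k)$ conditioned on the event in question. It is exchangeable. If $\nu_j$ is the conditional law of $Z_{j+1}$ given $Z_1,\dots,Z_j$ under $\mu$, then
$$\mathcal D=D(\mu\|\sigma^{\otimes k})=\sum_{j=0}^{k-1}E_\mu D(\nu_j\|\sigma).$$

*Step 1: outlying eigenvalues.* By (F1), for large $d$,
$$E(\det\mathbf R_k)^{-d/4}=\prod_{i=1}^{k-1}\frac{\Gamma(d/4-i/2)\,\Gamma(d/2)}{\Gamma(d/4)\,\Gamma(d/2-i/2)}\le\prod_{i=1}^{k-1}3^{i/2}.$$
The variational inequality for relative entropy gives
$$\tfrac d4\,E_\mu[-\log\det\mathbf R_k]\le\mathcal D+O(k^2).$$
Thus $E_\mu[-\log\det\mathbf R_k]=O(1)$.

Since $\operatorname{tr}\mathbf R_j=j$, the eigenvalues $\lambda$ of $\mathbf R_j$ satisfy
$$\sum_\lambda(\lambda-1-\log\lambda)=-\log\det\mathbf R_j\le-\log\det\mathbf R_k.$$
Fix $\varepsilon>0$. Every summand is nonnegative, and $\lambda\le C_\varepsilon(\lambda-1-\log\lambda)$ when $\lambda>1+\varepsilon$. The quantity $T_j$ of Lemma 1 therefore satisfies $E_\mu T_j=O_\varepsilon(1)$, uniformly in $j\le k$.

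*Step 2: the cost of one hub.* Put $r=E_\mu\langle Z_1,Z_2\rangle$ and $m=r\sqrt d$. Let $\xi$ be an independent $\chi_d$ variable conditioned on $|\xi/\sqrt d-1|\le d^{-1/4}$. This conditioning event has probability $1-o(1)$. Put $\beta_d=E\xi/\sqrt d$, so that $\beta_d\to1$.

Given $Z_1,\dots,Z_j$, the vector $G=\xi Z_{j+1}$ has divergence $D(\nu_j\|\sigma)+o(1)$ from $N(0,I)$. For large $d$ it satisfies $\langle G,sZ_i\rangle\ge sa-\varepsilon$ for every $i\le j$. Let $b_j$ be its conditional mean. Exchangeability gives $E_\mu\langle b_j,Z_i\rangle=\beta_dm$. By Cauchy–Schwarz,
$$E_\mu|b_j|^2\ge\frac{\big(E_\mu\langle b_j,\sum_{i\le j}Z_i\rangle\big)^2}{E_\mu|\sum_{i\le j}Z_i|^2}=\frac{\beta_d^2\,j\,m^2}{1+(j-1)r}.$$
Apply Lemma 1 with $u_i=sZ_i$ and $a'=sa-\varepsilon$, and sum over $j$. For each fixed admissible pair $(c,\theta)$,
$$\frac{2\mathcal D}{k^2}\ge\frac{\beta_d^2}{k^2}\sum_{j=1}^{k-1}\frac{jm^2}{1+(j-1)r}+\frac{k-1}k\Big(\frac c{1+\varepsilon}-\theta(s\beta_dm-sa+\varepsilon)\Big)-o(1).\tag6$$

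*Step 3: the limit.* Taking $c=\theta=0$ shows that $m^2/(1+k|m|/\sqrt d)$ is bounded. Hence $m$ is bounded. Pass to a subsequence on which $m\to a+sv$. Necessarily $v\ge0$ and $1+x(a+sv)\ge0$.

By Fatou's lemma, the first term on the right of (6) has lower limit at least $H_x(a+sv)$. Let $\varepsilon\to0$ and take the supremum over all tangent lines of $J$. With the convention $J(0)=\infty$, we obtain
$$\liminf 2\mathcal D/k^2\ge H_x(a+sv)+J(v)\ge\Psi_s(x).\qquad∎$$

The opposite bound and the existence of cliques both follow from the next lemma. Its proof expands the Gram density as in [5], but around an equicorrelation matrix instead of the identity.

**Lemma 2.** *Under the hypotheses of Proposition 1, fix $s$ and suppose that $\Psi_s(x)<\infty$. There is a symmetric function $f\ge0$ of $Z_1,\dots,Z_k$, vanishing outside the event defining $P_k^s$, such that $Ef\to1$ and*
$$E[f\mid Z_i,\ i\in S]\le\exp\Big\{|S|\,\frac k2\,(\Psi_s(x)+o(1))\Big\}$$
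*almost surely, uniformly over $S\subseteq\{1,\dots,k\}$.*

*Proof.* Let $v=t+\theta$ attain the infimum in (1). Put $m=\rho\sqrt d+sv$ and $r=m/\sqrt d$. Let $g$ be the density of $\rho\sqrt d+sV$, where $V\sim g_t$. Write $Y_{il}=\sqrt d\,R_{il}$, and let $W$ be the symmetric matrix with zero diagonal and entries $Y_{il}-m$. With $C_0$ from (F5), define
$$f=\frac{\prod_{i<l}g(Y_{il})}{\pi_k(Y)}\ \mathbf 1\{\|W\|\le C_0\sqrt k\}.$$

For $|S|=j\ge2$, the corresponding Gram matrix is
$$\mathbf R_S=M+W_S/\sqrt d,\qquad M=(1-r)I+r\mathbf 1\mathbf 1^T.$$
Since $1+x(a+sv)>0$, the eigenvalues of $M$ are bounded away from zero, uniformly in $j\le k$. Moreover $\sqrt{k/d}=O(k^{-1/2})$. So every array with $\|W\|\le C_0\sqrt k$ gives a positive definite matrix. By (F5), $Ef\to1$.

By orthogonal invariance, $E[f\mid Z_i,\ i\in S]$ depends only on $Y_S$. Integrating out the other entries gives
$$E[f\mid Z_i,\ i\in S]\le\frac{\prod_{i<l\in S}g(Y_{il})}{\pi_j(Y_S)}\ \mathbf 1\{\|W_S\|\le C_0\sqrt k\}.\tag7$$
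On the event in (7), $\|W_S\|_F^2$ and $|W_S\mathbf 1|^2$ are $O(jk)$, and $\mathbf 1^TW_S\mathbf 1=O(j\sqrt k)$. The formula for $\log(g_t(y)/\phi(y-v))$ in Section 7.1 then yields
$$\sum_{i<l\in S}\log g(Y_{il})=\frac{j^2}2J(v)-\frac{\|W_S\|_F^2}4-\frac{j(j-1)}4\log2\pi+O(j\sqrt k).\tag8$$

For the denominator, let $A=M^{-1/2}W_SM^{-1/2}/\sqrt d$, and use
$$M^{-1}=\frac1{1-r}\Big(I-\frac r{1+(j-1)r}\mathbf 1\mathbf 1^T\Big).$$
Since $\operatorname{tr}W_S=0$ and $r=O(d^{-1/2})$, we find
$$\|A\|=O(k^{-1/2}),\qquad d\operatorname{tr}A=O(j\sqrt k),\qquad d\operatorname{tr}A^2=\|W_S\|_F^2+O(j).$$
We also have
$$\log\det M=\log(1+jr)-jr+O(jr^2),$$
$$\log\det(I+A)=\operatorname{tr}A-\tfrac12\operatorname{tr}A^2+O(\|A\|\operatorname{tr}A^2).$$
Consequently
$$-\frac d2\log\det\mathbf R_S=\frac{j^2}2H_{j/\sqrt d}(m)+\frac{\|W_S\|_F^2}4+O(j\sqrt k).\tag9$$
The right side is $O(jk)$, so replacing the factor $d/2$ by $(d-j-1)/2$ changes it by $O(j)$.

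Insert (8), (9) and (F1) into (7). The Frobenius norms and the powers of $2\pi$ cancel. The logarithm of the ratio in (7) equals
$$\frac{j^2}2\big(J(v)+H_{j/\sqrt d}(m)\big)+O(j\sqrt k)\ \le\ \frac{jk}2\big(J(v)+H_{k/\sqrt d}(m)\big)+O(j\sqrt k).$$
The inequality uses the monotonicity of $xH_x(m)$. This proves the bound for $j\ge2$. For $j\le1$ the conditional expectation equals $Ef\le1$. ∎

#### Proof of Proposition 1: lower bound on the probability

If $\Psi_s(x)=\infty$, the upper bound already gives the result. Otherwise apply Lemma 2 with $|S|=k$:
$$1-o(1)=Ef\le P_k^s\exp\{k^2(\Psi_s(x)+o(1))/2\}.\qquad∎$$

#### Proof of Proposition 2

By Section 7.1, $0<\kappa_s<\infty$. Moreover $z\Psi_s(z/\sqrt\gamma)$ is less than $2$ for $z<\kappa_s$ and greater than $2$ for $z>\kappa_s$. Let $k\sim zL$.

If $z\Psi_s(z/\sqrt\gamma)>2$, Proposition 1 gives $p^kP_k^s\to0$. With high probability there is then no $k$-set of the required type.

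If $z\Psi_s(z/\sqrt\gamma)<2$, we use a weighted form of the classical second moment argument [3]. For some $\eta>0$, the bound in Lemma 2 is at most $p^{(1-\eta)|S|}$. Let
$$X=\sum_{|K|=k}f(Z_K).$$
If $|K\cap K'|=j$, conditioning on the shared Z-scores gives
$$E[f(Z_K)f(Z_{K'})]\le p^{(1-\eta)j}\,Ef.$$
Two independent uniform $k$-sets share $j$ elements with probability at most $(k^2/p)^j/j!$. Hence
$$\frac{EX^2}{(EX)^2}\le\frac{\exp(k^2p^{-\eta})}{Ef}\longrightarrow1.$$
Thus $X>0$ with high probability, and a $k$-set of the required type exists. ∎

#### Proof of Proposition 3(a)

The hypotheses imply that $\tau\asymp L/d$ and that $\tau$ is bounded away from $1$. They also give $\tau\sqrt d\to\infty$ and $\Lambda\asymp L^2/d\to\infty$. Fix a small $\varepsilon>0$ and define
$$\tau_\pm=(1\pm\varepsilon)\tau,\qquad h_\pm^2=\frac{\tau_\pm+\rho}{1+\tau_\pm},\qquad u_\pm=-\frac d2\log(1-h_\pm^2),\qquad\Lambda_\pm=-\frac d2\log(1-\tau_\pm^2).$$
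Then $h_\pm^2\asymp L/d$, and $h_\pm$ is bounded away from $1$. Also $u_\pm\asymp L$ and $\Lambda_\pm=(1+O(\varepsilon))\Lambda$.

Since $p^{2/d}(1-\rho)=1/(1-\tau)$,
$$pe^{-u_\pm}=e^\Lambda\Big(\frac{1+\tau}{1+\tau_\pm}\Big)^{d/2}.$$
There is therefore a constant $\eta\in(0,1)$, depending on $\varepsilon$, such that
$$pe^{-u_+}\le e^\Lambda p^{-\eta},\qquad pe^{-u_-}\ge e^\Lambda p^{\eta}.\tag{10}$$

*Step 1: large sets contain many non-edges.* Let $N(y)=\{y':\langle y,y'\rangle<\rho\}$. We claim that there is $\zeta=\exp\{-(1+o(1))\Lambda_+\}$ such that
$$\int_A\sigma(A\cap N(y))\,d\sigma(y)\ge\zeta\,\sigma(A)^2\qquad\text{whenever }\sigma(A)\ge e^{-u_+}.\tag{11}$$

By (F3) we may take $A$ to be the cap of points with height at least $h$. If $h<0$, we pass to the hemisphere inside $A$ and lose at most a factor $4$. So assume $h\ge0$. The upper bound in (3) gives $h\le(1+o(1))h_+$.

For large $d$, raising a nonnegative height by $2/\sqrt d$ multiplies the height density by at most
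$$(1-4/d)^{(d-3)/2}\le1/2.$$
Hence at least half of $A$ has height at most $h+2/\sqrt d$. Because $dh_+^2\to\infty$, this height is bounded by some $h_1=(1+o(1))h_+$ that does not depend on $A$.

Two points with heights in $[0,h_1]$ are nonadjacent whenever their directions satisfy
$$\langle w,w'\rangle<-\frac{h_1^2-\rho}{1-h_1^2}=-(1+o(1))\tau_+.$$
By (3) and $\tau\sqrt d\to\infty$, this has probability at least $\exp\{-(1+o(1))\Lambda_+\}$. Constant factors are absorbed since $\Lambda_+\to\infty$. This proves (11).

*Step 2: repeated hub screening.* The following procedure is a continuous version of the Kleitman–Winston algorithm [14]. Call $y\in A$ a *hub of $A$* if
$$\sigma(A\cap N(y))\ge\zeta\,\sigma(A)/2.$$
Given a clique $K$, start with $A$ equal to the whole sphere. While $\sigma(A)>e^{-u_+}$, do the following.

- If $Z_i$ is a hub of $A$ for some $i\in K$, record the least such $i$ and remove $N(Z_i)$ from $A$.
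- Otherwise record $0$ and remove all hubs from $A$.

All Z-scores of $K$ remain in $A$. A step of the first kind multiplies $\sigma(A)$ by at most $1-\zeta/2$. After a step of the second kind, either the procedure stops or (11) applies to the new set $A'$. In the latter case
$$\zeta\,\sigma(A')^2\le\zeta\,\sigma(A')\sigma(A)/2,$$
so $\sigma(A')\le\sigma(A)/2$. The procedure therefore stops within $T=\lceil2u_+/\zeta\rceil$ steps.

There are at most $p^{2T}$ records. For a fixed record, the final set depends only on the Z-scores listed in it, and all other Z-scores are independent of those. Let $k=\lceil e^{\Lambda+1}+3T/\eta\rceil$. By (10), the probability that the final set has measure at most $e^{-u_+}$ and contains $k$ unlisted Z-scores is at most
$$\big(e\,p\,e^{-u_+}/k\big)^k\le p^{-\eta k}\le p^{-3T}.$$
A union bound over records shows that, with high probability,
$$\omega\le T+k\le L\exp\{(1+o(1))\Lambda_+\}.\tag{12}$$

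*Step 3: room for another vertex.* We claim that there is an integer $k$ with
$$Le^{(1-O(\varepsilon))\Lambda}\le k\le Le^\Lambda$$
such that, for any $k$ or fewer directions $w_i\in\mathbb R^{d-1}$, a uniform direction $w$ satisfies
$$P(\langle w,w_i\rangle\ge-\tau_-\text{ for all }i)\ge\tfrac12p^{-\eta/2}.\tag{13}$$
By passing to subsequences, it suffices to treat two cases.

If $d=O(L)$, take $k=\lfloor(1-\tau_-^2)^{-(d-2)/2}\rfloor$. By (3) and a union bound, the probability in (13) is at least $1/2$. This $k$ has the required size because $\log L=o(\Lambda)$.

If $d/L\to\infty$, put
$$b=(1-\varepsilon)\tau_-\sqrt{d-1},\qquad k=\lfloor\eta Le^{b^2/2}/4\rfloor.$$
Here $b^2/2\sim(1-\varepsilon)^4\Lambda$, so $k$ again has the required size. Write $w=g/|g|$ with $g$ standard Gaussian. By (F4), the probability in (13) is at least
$$(1-e^{-b^2/2})^k-e^{-\varepsilon^2(d-1)/4}\ge p^{-\eta/2}-e^{-\varepsilon^2(d-1)/4}\ge\tfrac12p^{-\eta/2}.$$

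*Step 4: building the clique.* Suppose two points have height at least $h_-$ and directions with $\langle w,w'\rangle\ge-\tau_-$. Their inner product is at least
$$h_-^2-(1-h_-^2)\tau_-=\rho,$$
so they are adjacent. By (3), the cap of height $h_-$ has measure at least $e^{-u_-}p^{-o(1)}$.

With $k$ from Step 3, form $k$ disjoint groups of $\lfloor p/k\rfloor$ vertices. Note that $p/k\to\infty$ by (10). From each group in turn, choose a point of this cap whose direction has inner product at least $-\tau_-$ with all previously chosen directions.

Given the earlier groups, the number of available points is binomial. By (10) and (13), its mean is at least $p^{\eta/2-o(1)}$. The probability that some step fails is thus at most $k\exp(-p^{\eta/2-o(1)})=o(1)$.

So $\omega\ge Le^{(1-O(\varepsilon))\Lambda}$ with high probability. Combining this with (12) and letting $\varepsilon\to0$ completes the proof. ∎

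#### Proof of Proposition 3(b)

Fix $k$. Average the Gram matrix of a $k$-clique over all permutations of its vertices, and let $r\ge\rho$ be its mean off-diagonal entry. Concavity of $\log\det$ gives
$$\det\mathbf R_k\le(1-r)^{k-1}(1+(k-1)r)\le k(1-\rho)^{k-1}.$$
The normalizing constant in (F1) is at most polynomial in $d$. The expected number of $k$-cliques is therefore at most
$$\big(ke^{2\beta k}(1-\rho)^{k-1}+o(1)\big)^{d/2}.$$
Since $e^{2\beta}(1-\rho)<1$, this tends to zero when $k$ is a large enough constant. ∎

#### Proof of Corollary 1

If $d/L^2\to\infty$, apply Proposition 2 and (5). Otherwise pass to a subsequence on which $d/L^2\to\gamma<\infty$.

Suppose $\gamma>0$. At $x=0$ the minimizer in (1) has $m=a+v=\phi(a)/q>0$. For this $m$ we have $H_x(m)<H_0(m)$ whenever $x>0$. Hence
$$z\big(J(v)+H_{z/\sqrt\gamma}(m)\big)<2$$
at $z=2/\log(1/q)$, and by continuity for slightly larger $z$. So $\kappa_+(\gamma)>2/\log(1/q)$.

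Suppose $\gamma=0$. Along a further subsequence, either $L=O(d)$ or $d=o(L)$. In the first case Proposition 3 gives $\omega/L\to\infty$. In the second, $\rho$ is bounded away from $1$, so the sphere is covered by $e^{O(d)}$ sets of diameter at most $\sqrt{2(1-\rho)}$. One of them contains $p^{1-o(1)}$ Z-scores, and these form a clique. ∎

#### Proof of Corollary 2

(a) Fix $a$, $x$ and a positive number $B''<\min\{\Psi_-(x),C\Psi_+(Cx)\}$. Choose $d$ with $\ell/\sqrt d\to x$, and put $\rho=a/\sqrt d$ and $p=\lfloor e^{B''\ell/2}\rfloor$. By Proposition 1, the expected numbers of independent $\ell$-sets and of $\lceil C\ell\rceil$-cliques both tend to zero. So some graph on $p$ vertices has neither.

(b) Pass to a subsequence on which $d/L^2\to\gamma\in[0,\infty]$. If $\gamma=0$, the proof of Corollary 1 gives $\omega/\ell\to\infty$. Otherwise let $x=\lim\ell/\sqrt d$. Then $\Psi_-(x)<B'$ or $C\Psi_+(Cx)<B'$. The second moment argument in the proof of Proposition 2 applies with $z=2/B'$ in the first case and with $z=2C/B'$ in the second.

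(c) Fix $\eta\in(0,1)$. For large $C$ choose $a=-b$ and $x$ by
$$w:=\Phi(-b)=\frac{e^2(1+\eta)\log C}{3C},\qquad x=\frac{6(1-\eta)}{b^3}.$$
Then $b^2\sim2\log C$. For $m\le-b$ we have $H_x(m)\ge m^2/2+xb^3/3$. With (5) this gives
$$\Psi_-(x)\ge\log\frac1w+2(1-\eta)=\log\frac{3C}{\log C}-\log(1+\eta)-2\eta.\tag{14}$$

For $\Psi_+$, use the tangent line of $J$ at the parameter $t=b+2/b$. By (4), for all $v>0$,
$$J(v)\ge1-\Phi(t)+\theta(t-v).$$
Put $X=Cx$. The normal tail asymptotics give
$$1-\Phi(t)\sim we^{-2},\qquad\theta\sim bwe^{-2},\qquad\theta X\to1-\eta^2.$$
When $\theta X<1$, direct minimization gives
$$\min_m\{H_X(m)-\theta m\}=\frac{\theta X+\log(1-\theta X)}{X^2}.$$
In our case this is $O_\eta(b^6/C^2)=o(w)$. Substituting $v=m+b$ in (1), we obtain
$$\Psi_+(Cx)\ge1-\Phi(t)+\frac{2\theta}b-o(w)=(3-o(1))\,we^{-2}.$$
Thus $C\Psi_+(Cx)\ge(1+\eta-o(1))\log C$, which eventually exceeds the right side of (14). Letting $\eta\to0$ proves (c). ∎
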